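\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bD{\mathbb D}
\newcommand\bN{\mathbb N}
\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbb T}
\newcommand\bZ{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cl{\mathrm{cl}}
\newcommand\Kac{\mathrm{Kac}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
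\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Connected automorphism groups of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Iwasawa, the identity component of the automorphism group of a compact group consists of inner automorphisms. The quantum analogue due to Chirvasitu and Patri has the weaker conclusion that these automorphisms preserve the class of every representation. We decide whether they are in fact inner, that is, conjugations by classical points.

For compact quantum groups of Kac type they are. For compact matrix quantum groups of Kac type it follows that the inner automorphisms form an open subgroup, of finite index among the class-preserving ones.

In general they are not. Every compact connected abelian group occurs as the quotient of the identity component by the inner automorphisms, and every torus occurs in this way for a compact matrix quantum group.
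\end{abstract}

\section*{Introduction}

A compact quantum group $G$ in the sense of Woronowicz \cite{Wor87} has a topological group of automorphisms $\Aut(G)$, studied in \cite{Wan95b,Pat,CP}. This group contains two natural analogues of the inner automorphism group of a compact group. The larger one, $\Aut_\chi(G)$, was introduced by Patri \cite{Pat} and consists of the automorphisms fixing the class of every representation. The smaller one, $\Inn(G)$, consists of the conjugations by classical points of $G$. When $G$ is an ordinary compact group it is $\Inn(G)$ that gives the usual notion, and $\Aut_\chi(G)$ can be strictly larger even for finite $G$ \cite{Yad}.

Iwasawa \cite{Iwa} proved that the identity components of $\Aut(G)$ and $\Inn(G)$ agree for a compact group:
\begin{equation}\label{eq:iwa}
  \Aut^0(G)=\Inn^0(G). \tag{$*$}
\end{equation}
Chirvasitu and Patri \cite{CP} showed that $\Aut^0(G)=\Aut^0_\chi(G)$ for every compact quantum group, and that $\Aut(G)/\Aut_\chi(G)$ is discrete for every compact matrix quantum group. As far as we know these are still the strongest general results of this kind. They do not compare $\Aut_\chi(G)$ with $\Inn(G)$, and so they leave \eqref{eq:iwa} undecided. Our purpose is to decide it. The answer depends on the square of the antipode: \eqref{eq:iwa} holds for all quantum groups of Kac type, and it fails in general.

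The elements of $\Aut_\chi(G)$ are called ``inner'' in \cite{Pat,CP}. Here they are called \emph{class-preserving}, and \emph{inner} always refers to $\Inn(G)$. Innerness in the von Neumann algebra $L^\infty(G)$, as in Krajczok's recent characterization of Kac type \cite{Kra}, is a third notion and plays no part below.

After fixing notation in Section~\ref{se.prel}, we prove \eqref{eq:iwa} for quantum groups of Kac type in Section~\ref{se.kac} (Theorem~\ref{th.iwa}). This contains Iwasawa's theorem as the commutative case. For matrix quantum groups of Kac type it shows that $\Aut(G)/\Inn(G)$ is discrete and that $\Aut_\chi(G)/\Inn(G)$ is finite (Corollary~\ref{cor.matrix}). For arbitrary $G$ it shows that each element of $\Aut^0(G)$ agrees with an inner automorphism on the maximal Kac quantum subgroup (Corollary~\ref{cor.general}). The infinitesimal step of the proof is closely related to a cohomological theorem of Bichon \cite{Bic}; see Remark~\ref{re.credit}.

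Section~\ref{se.dyn} draws a consequence for dynamics: a compact action on a matrix quantum group of Kac type is inner on a subgroup of finite index.

Section~\ref{se.counter} contains the counterexamples. For every compact connected abelian group $K$ we construct a compact quantum group $G$ with
\[
  \Aut^0(G)=\Aut_\chi(G)\cong\Inn(G)\times K
\]
(Theorem~\ref{th.counter}). It is a matrix quantum group when $K$ is a torus, and the eigenvalues of the squared antipode on its generators can be taken arbitrarily close to $1$. Together with Corollary~\ref{cor.abelian}, this determines exactly which groups $\Aut^0(G)/\Inn^0(G)$ occur in a class containing all quantum groups of Kac type, $SU_q(n)$ and the free unitary quantum groups. We do not know whether the quotient can be non-abelian outside that class.

\section{Preliminaries}\label{se.prel}

Our general references are \cite{DK,NT}. We work with the CQG algebra $A=\cO(G)$ of a compact quantum group $G$, with comultiplication $\Delta$, counit $\varepsilon$ and antipode $S$. A \emph{representation} is a unitary $u=(u_{ij})\in B(H_u)\otimes A$, with $H_u$ finite-dimensional and $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. We identify a scalar matrix $T$ with $T\otimes 1$, write $\End(u)$ for the scalar matrices commuting with $u$, and put $u\times v=u_{13}v_{23}$. For a linear map $f$ on $A$ we write $f(u)$ for $(\id\otimes f)(u)$. The coefficients of a complete set $\Irr(G)$ of irreducible representations form a basis of $A$. We call $G$ a compact \emph{matrix} quantum group (CMQG) if $A$ is finitely generated.

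The following constructions are standard \cite{DK,Wan95a,VDW,NT}.
\begin{itemize}
\item Free products of CQG algebras, and their quotients by Hopf $*$-ideals, are CQG algebras.
\item If $u,v$ are representations and $T:H_u\to H_v$ is linear, the entries of $Tu-vT$ and their adjoints generate a Hopf $*$-ideal.
\item If $F$ is a matrix with $F\overline F=1$, the universal $*$-algebra $A_o(F)$ on the entries of a unitary $u$ satisfying $u=F\overline uF^{-1}$ is a CQG algebra. Here $\overline u=(u_{ij}^*)$.
\item If $M$ is a compact group, the Hopf $*$-ideals of $\cO(M)$ are the vanishing ideals of the closed subgroups of $M$.
\end{itemize}

We say that $G$ is of \emph{Kac type} if $S^2=\id$, or equivalently if $\overline u$ is unitary for every representation $u$. For any $G$ the elements $S^2(a)-a$ generate a Hopf $*$-ideal. The quotient defines the \emph{maximal Kac quantum subgroup} $G_\Kac$.

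The group $\Aut(G)$ of Hopf $*$-automorphisms of $A$ carries the topology of pointwise convergence in the universal $C^*$-norm. A superscript $0$ denotes an identity component. An automorphism $\alpha$ lies in $\Aut_\chi(G)$ when for each $u\in\Irr(G)$ there is a unitary $w_u$ with $\alpha(u)=w_u^*uw_u$. The map $\alpha\mapsto([w_u])_u$ is an embedding of topological groups
\begin{equation}\label{eq:emb}
  \Aut_\chi(G)\hookrightarrow\prod_{u\in\Irr(G)}PU(H_u).
\end{equation}
Every element on the right defines a coalgebra automorphism of $A$, and being a $*$-homomorphism is a closed condition on it. Hence $\Aut_\chi(G)$ is compact. We will use the following results of Chirvasitu and Patri.

\begin{theorem}[{\cite[Theorems 2.7 and 2.11, Corollary 2.9]{CP}}]\label{th.cp}
For every compact quantum group, $\Aut^0(G)\subseteq\Aut_\chi(G)$. For a CMQG, $\Aut_\chi(G)$ is a compact Lie group and is open in $\Aut(G)$.
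\end{theorem}

A \emph{classical point} of $G$ is a unital $*$-homomorphism $g:A\to\bC$. The classical points form a compact group $G_\cl$ under convolution. Each $g\in G_\cl$ gives an automorphism $\Ad_g=(g^{-1}\otimes\id\otimes g)(\Delta\otimes\id)\Delta$, so that
\[
  \Ad_g(u)=g(u)^*\,u\,g(u)
\]
for all representations $u$. The map $\Ad:G_\cl\to\Aut_\chi(G)$ is a continuous homomorphism, and $\Inn(G)$ is by definition its image. This compact subgroup is normal in $\Aut(G)$, because $\alpha\Ad_g\alpha^{-1}=\Ad_{g\circ\alpha^{-1}}$.

We also need two facts about compact groups \cite[Chapter 9]{HM}. A continuous surjective homomorphism between compact groups maps identity component onto identity component; in particular $\Inn^0(G)=\Ad(G_\cl^0)$. And in a compact connected group the union of the one-parameter subgroups is dense.

\section{Identity components of automorphism groups}\label{se.kac}

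The Kac hypothesis enters only through the following well-known observation.

\begin{lemma}\label{le.trace}
Let $G$ be of Kac type, let $u,v$ be representations, and let $c\in\End(u\times v)$. Then $(\id\otimes\Tr)(c)\in\End(u)$ and $(\Tr\otimes\id)(c)\in\End(v)$.
\end{lemma}

\begin{proof}
Since $\overline u$ and $\overline v$ are unitary, for scalar matrices $y$ of the appropriate sizes we have
\[
  (\Tr\otimes\id)(vyv^*)=\sum_{j,k}y_{jk}\sum_i v_{ij}v_{ik}^*=\Tr(y)1,\qquad
  (\Tr\otimes\id)(u^*yu)=\sum_{j,k}y_{jk}\sum_i u_{ji}^*u_{ki}=\Tr(y)1 .
\]
Now take the trace of $u_{13}^*c_{12}u_{13}=v_{23}c_{12}v_{23}^*$ on the second leg and on the first leg, respectively.
\end{proof}

\begin{proposition}\label{pr.flow}
Let $G$ be of Kac type and let $(\alpha_t)_{t\in\bR}$ be a continuous one-parameter subgroup of $\Aut(G)$. Then $\alpha_t=\Ad_{g_t}$ for a continuous one-parameter subgroup $(g_t)$ of $G_\cl$.
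\end{proposition}

\begin{proof}
By Theorem~\ref{th.cp} and \eqref{eq:emb}, for each $u\in\Irr(G)$ there is a unique self-adjoint $x_u\in B(H_u)$ with
\begin{equation}\label{eq:flow}
  \alpha_t(u)=e^{-itx_u}\,u\,e^{itx_u},\qquad \Tr(x_u)=0 .
\end{equation}
Define linear functionals $\xi$ and $g_t$ on $A$ by $\xi(u)=x_u$ and $g_t(u)=e^{itx_u}$ for $u\in\Irr(G)$. For an arbitrary representation $w$ put $x_w=\xi(w)$. Decomposing $w$ into irreducibles shows that $x_w$ is self-adjoint, that $g_t(w)=e^{itx_w}$, and that \eqref{eq:flow} holds for $w$.

Fix $u,v\in\Irr(G)$ and consider the self-adjoint operator
\[
  c=x_{u\times v}-x_u\otimes 1-1\otimes x_v .
\]
Differentiating $\alpha_t(u\times v)=\alpha_t(u)\times\alpha_t(v)$ at $t=0$ gives $c\in\End(u\times v)$. We claim that all three terms on the right of
\[
  \Tr(c^2)=\Tr(c\,x_{u\times v})-\Tr\bigl(c\,(x_u\otimes 1)\bigr)-\Tr\bigl(c\,(1\otimes x_v)\bigr)
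\]
vanish. For the first, write $H_u\otimes H_v=\bigoplus_{w\in\Irr(G)}\bC^{m_w}\otimes H_w$. Then $c=\bigoplus c_w\otimes 1$ and $x_{u\times v}=\bigoplus 1\otimes x_w$, so the term equals $\sum\Tr(c_w)\Tr(x_w)=0$. By Lemma~\ref{le.trace} and irreducibility, both partial traces of $c$ are scalars. The other two terms are therefore multiples of $\Tr(x_u)=0$ and $\Tr(x_v)=0$.

It follows that $c=0$, so $g_t(u\times v)=g_t(u)\otimes g_t(v)$. This says that $g_t$ is multiplicative, and $g_t(1)=1$ because $x_u=0$ for the trivial representation. As $g_t(u)$ is unitary, we get $g_t(u^*)=g_t(u)^{-1}=g_t(u)^*$, so $g_t$ preserves the involution. Thus $(g_t)$ is a continuous one-parameter subgroup of $G_\cl$, and $\alpha_t=\Ad_{g_t}$ by \eqref{eq:flow}.
\end{proof}

\begin{remark}\label{re.credit}
The operators $c$ form an invariant infinitesimal twist in the sense of Davydov \cite{Dav}, who relates such twists to bialgebra derivations. Bichon \cite[\S5]{Bic} proved that the bialgebra cohomology of a cosemisimple Hopf algebra of Kac type embeds in its Hochschild cohomology. The vanishing of $c$ is an explicit form of that result in degree two. The trace computation is of the same kind as the proof of the Eastin--Knill theorem on quantum codes \cite{EK}.
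\end{remark}

\begin{theorem}\label{th.iwa}
For every compact quantum group $G$ of Kac type, $\Aut^0(G)=\Inn^0(G)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th.cp}, $\Aut^0(G)$ is a closed subgroup of $\Aut_\chi(G)$, so it is compact and connected. Its closed subgroup $\Inn^0(G)$ contains all of its one-parameter subgroups by Proposition~\ref{pr.flow}, and the union of these is dense.
\end{proof}

\begin{corollary}\label{cor.matrix}
Let $G$ be a CMQG of Kac type. Then $\Aut(G)/\Inn(G)$ is discrete and $\Aut_\chi(G)/\Inn(G)$ is finite. If $G_\cl$ is finite, then $\Aut(G)$ is discrete.
\end{corollary}

\begin{proof}
By Theorem~\ref{th.cp}, $\Aut^0(G)$ is the identity component of the open compact Lie subgroup $\Aut_\chi(G)$. It is therefore open, and of finite index in $\Aut_\chi(G)$. By Theorem~\ref{th.iwa} it is contained in $\Inn(G)$, and it is trivial if $G_\cl$ is finite.
\end{proof}

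The last assertion applies to every quantum subgroup of a quantum permutation group $S_m^+$, since its classical points form a subgroup of $S_m$. Without the Kac hypothesis, the theorem yields the following.

\begin{corollary}\label{cor.general}
Let $G$ be any compact quantum group. For each $\alpha\in\Aut^0(G)$ there is $g\in G^0_\cl$ such that $\alpha$ and $\Ad_g$ induce the same automorphism of $G_\Kac$.
\end{corollary}

\begin{proof}
Automorphisms commute with $S$, so they descend to $G_\Kac$. The resulting homomorphism $\Aut(G)\to\Aut(G_\Kac)$ is continuous, because the quotient map is contractive for the universal norms. Every classical point satisfies $g\circ S^2=g$, so $(G_\Kac)_\cl=G_\cl$. Now apply Theorem~\ref{th.iwa} to $G_\Kac$.
\end{proof}

\begin{definition}
We call $G$ \emph{Kac-multiplicity-free} if $\cO(G)$ is generated as a $*$-algebra by the coefficients of representations whose restrictions to $G_\Kac$ are multiplicity-free.
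\end{definition}

It suffices that the restrictions to some quantum subgroup of Kac type be multiplicity-free. All quantum groups of Kac type have this property. So do $SU_q(n)$ and the free unitary quantum groups, as one sees by restricting the fundamental representation to the diagonal torus.

\begin{corollary}\label{cor.abelian}
If $G$ is Kac-multiplicity-free, then $\Aut^0(G)/\Inn^0(G)$ is a compact connected abelian group.
\end{corollary}

\begin{proof}
Let $\mathcal N\subseteq\Aut^0(G)$ be the subgroup acting trivially on $G_\Kac$. It surjects onto the quotient by Corollary~\ref{cor.general}. Let $u$ be one of the generating representations. Each $\alpha\in\mathcal N$ is class-preserving, so $\alpha(u)=w^*uw$ for a unitary $w$, and $w$ must commute with the restriction of $u$ to $G_\Kac$. The commutant of that restriction is commutative. Hence any two elements of $\mathcal N$ commute on the generators.
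\end{proof}

\section{An application to CQG dynamical systems}\label{se.dyn}

Let a discrete group $\Gamma$ act on $G$ through a homomorphism $\alpha:\Gamma\to\Aut(G)$. The action is \emph{compact} exactly when all of its orbits on $\Irr(G)$ are finite \cite[Theorem 3.2]{CP}. By \cite[Theorem 3.3]{CP}, if $G$ is a CMQG and the action is compact, then $\alpha^{-1}(\Aut_\chi(G))$ has finite index in $\Gamma$. In the Kac case this can be sharpened.

\begin{theorem}\label{th.dyn}
An action of $\Gamma$ on a CMQG of Kac type is compact if and only if some finite-index subgroup of $\Gamma$ acts by inner automorphisms.
\end{theorem}

\begin{proof}
Inner automorphisms act trivially on $\Irr(G)$, which gives one implication. For the other, $\alpha^{-1}(\Inn(G))$ has finite index in $\alpha^{-1}(\Aut_\chi(G))$ by Corollary~\ref{cor.matrix}, and the latter has finite index in $\Gamma$ by the result just quoted.
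\end{proof}

\begin{remark}
The Kac hypothesis cannot be dropped. Take $K=\bT$ in Theorem~\ref{th.counter} below. An element of $K$ of infinite order generates a compact action of $\bZ$ on a CMQG in which no non-zero element acts by an inner automorphism.
\end{remark}

\section{CMQGs with outer one-parameter groups}\label{se.counter}

We now construct quantum groups for which \eqref{eq:iwa} fails. We start from a classical wreath product $M$ and adjoin one new representation for each of several unbalanced bipartite graphs. Certain inner automorphisms of $M$ extend to the result, while the elements of $M$ implementing them do not extend to classical points.

Fix a compact connected abelian group $K$, with Pontryagin dual $\Lambda$, and an integer $n\ge 1$. Put $N=2n+1$ and $I=\bZ/N$. For $k\in I$ let
\[
  P_k=\{k+1,\dots,k+n\},\qquad Q_k=I\setminus P_k,\qquad E_k=(P_k\times Q_k)\cup(Q_k\times P_k).
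\]
Thus $E_k$ is the set of oriented edges $e=(e_0,e_1)$ of a complete bipartite graph with parts of sizes $n$ and $n+1$. We write $\bar e=(e_1,e_0)$, and for $e\in P_k\times Q_k$ we set
\[
  \kappa_e=\Bigl(\frac{n}{n+1}\Bigr)^{1/4},\qquad \kappa_{\bar e}=\kappa_e^{-1},
\]
suppressing the dependence on $k$. Since $n$ and $N$ are coprime,
\begin{equation}\label{eq:rigid}
  P_k+\gamma=P_k\quad\Longrightarrow\quad\gamma=0\qquad(\gamma\in I).
\end{equation}

Let $L=\{l\in K^I\mid\prod_k l_k=1\}$. We view elements of $L^I$ as arrays $x=(x_{k,i})_{k,i\in I}$ over $K$ with $\prod_k x_{k,i}=1$ for every $i$. Let $M=L^I\rtimes\langle\sigma\rangle$, where $\sigma$ has order $N$ and $(\sigma x\sigma^{-1})_{k,i}=x_{k,i-1}$. The algebra $B=\cO(M)$ is generated by the coefficients of the representations $v^{k,\lambda}$ on $\bC^I$, for $k\in I$ and $\lambda\in\Lambda$, given by
\[
  v^{k,\lambda}_{ij}=z^{k,\lambda}_i\,p_{i-j},\qquad z^{k,\lambda}_i(x\sigma^\gamma)=\lambda(x_{k,i}).
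\]
Here $p_\gamma$ is the indicator function of the coset $L^I\sigma^\gamma$.

\begin{definition}\label{def.A}
Let $A$ be the $*$-algebra obtained from $B$ by adjoining the entries of unitary matrices $u^k=(u^k_{ef})_{e,f\in E_k}$, for $k\in I$, subject to
\begin{align}
  u^k_{\bar e\bar f}&=\kappa_e\kappa_f^{-1}\,(u^k_{ef})^*,\label{eq:conj}\\
  v^{k,\lambda}_{e_0f_0}\;u^k_{ef}\;v^{k,\lambda}_{e_1f_1}&=u^k_{ef}\label{eq:rel}
\end{align}
for all $k\in I$, $e,f\in E_k$ and $\lambda\in\Lambda$.
\end{definition}

For $\lambda=1$, relation \eqref{eq:rel} reads
\begin{equation}\label{eq:supp}
  p_{e_0-f_0}\,u^k_{ef}\,p_{e_1-f_1}=u^k_{ef}.
\end{equation}

\begin{lemma}
$A$ is the CQG algebra of a compact quantum group $G$ for which the $u^k$ are representations and $B\to A$ is a Hopf $*$-algebra morphism.
\end{lemma}

\begin{proof}
Define $F_k\delta_e=\kappa_e\delta_{\bar e}$ on $\bC^{E_k}$. Then $F_k\overline{F_k}=1$, and \eqref{eq:conj} says $u^k=F_k\overline{u^k}F_k^{-1}$. So $A$ is the quotient by \eqref{eq:rel} of the free product of $B$ with the algebras $A_o(F_k)$.

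Define $T:\bC^I\otimes\bC^{E_k}\to\bC^{E_k}\otimes\bC^I$ by $T(\delta_i\otimes\delta_f)=\delta_{i,f_0}\,\delta_f\otimes\delta_{f_1}$. In coordinates, the equation $T(v^{k,\lambda}\times u^k)=(u^k\times v^{k,\lambda^{-1}})T$ is
\[
  \delta_{j,e_1}\,v^{k,\lambda}_{e_0i}\,u^k_{ef}=\delta_{i,f_0}\,u^k_{ef}\,v^{k,\lambda^{-1}}_{jf_1}\qquad(i,j\in I,\ e,f\in E_k).
\]
The cases in which exactly one Kronecker delta is non-zero amount to \eqref{eq:supp}. Given \eqref{eq:supp}, the case in which both are non-zero says $z^{k,\lambda}_{e_0}u^k_{ef}z^{k,\lambda}_{e_1}=u^k_{ef}$, and so does \eqref{eq:rel}. Thus \eqref{eq:rel} is equivalent to a family of intertwining relations, and these generate a Hopf $*$-ideal.
\end{proof}

The main task is to show that the relations do not collapse. We do this with two homomorphisms out of $A$. The first is built from an operator-valued version of Ocneanu's biunitary connections \cite{EKa}. Let $\mathsf m_{\gamma,\gamma'}$ denote the matrix units of $B(\bC^I)$.

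\begin{lemma}\label{le.model}
There is a $*$-representation $\pi$ of $A$ on $\bC^I\otimes\ell^2(\bN)$ such that $\pi(u^k_{ef})\ne 0$ for all $k,e,f$, and $\pi(\phi)=\sum_\gamma \phi(\sigma^\gamma)\,\mathsf m_{\gamma,\gamma}\otimes 1$ for $\phi\in B$.
\end{lemma}

\begin{proof}
The matrices $u^k$ can be treated one at a time, so we fix $k$ and drop it from the notation. Label $P$ by the residues modulo $n$ and $Q$ by the residues modulo $n+1$, and write $\ominus$ for subtraction of labels. Throughout, $a,a'\in P$ and $b,b'\in Q$.

Let $W_a$ be an isometry of $\ell^2(\bN)$ onto the subspace supported on the residue class $a$ modulo $n$. Define $V_b$ in the same way modulo $n+1$. Then $Y=(W_a^*V_b)_{a,b}$ is a unitary $P\times Q$ operator matrix, and its entries are non-zero by the Chinese remainder theorem. Put $\Phi_{aa'}=\exp(2\pi i\,aa'/n)$ and $\Psi_{bb'}=\exp(2\pi i\,bb'/(n+1))$. Define non-zero operators $y_{ef}$ on $\ell^2(\bN)$ by
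\begin{align*}
  y_{(a,b),(a',b')}&=Y_{a\ominus a',\,b\ominus b'}, &
  y_{(a,b),(b',a')}&=n^{-1/2}\,\Phi_{aa'}\Psi_{bb'},\\
  y_{(b,a),(b',a')}&=(Y_{a\ominus a',\,b\ominus b'})^*, &
  y_{(b,a),(a',b')}&=(n+1)^{-1/2}\,\overline{\Phi_{aa'}\Psi_{bb'}}.
\end{align*}
By inspection, $y_{\bar e\bar f}=\kappa_e\kappa_f^{-1}y_{ef}^*$. Moreover, for all $j,i\in I$ the submatrix
\begin{equation}\label{eq:block}
  (y_{ef})_{e_1=j,\ f_0=i}
\end{equation}
is unitary. Indeed, for $(j,i)$ in $Q\times P$ or $P\times Q$ it is $Y$ or $Y^*$ respectively, with rows and columns permuted. For $(j,i)$ in $Q\times Q$ or $P\times P$ it is a phase times the Fourier matrix $n^{-1/2}\Phi$ or $(n+1)^{-1/2}\overline\Psi$ respectively.

Now set
\[
  \pi(u_{ef})=\mathsf m_{e_0-f_0,\;e_1-f_1}\otimes y_{ef}.
\]
Relation \eqref{eq:conj} follows from the corresponding identity for $y$. Relation \eqref{eq:rel} holds because $\pi(v^{k,\lambda}_{ij})=\mathsf m_{i-j,i-j}\otimes1$.

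It remains to check that $\pi(u)$ is unitary. It acts on a direct sum of copies of $\ell^2(\bN)$ indexed by $E\times I$. In the domain, give the summand $(f,\gamma)$ the label $(f_1+\gamma,\,f_0)$. In the codomain, give the summand $(e,\gamma')$ the label $(e_1,\,e_0-\gamma')$. The component of $\pi(u)$ from $(f,\gamma)$ to $(e,\gamma')$ is $y_{ef}$ if the labels agree and is zero otherwise. The label $(j,i)$ is carried by exactly one domain summand for each $f$ with $f_0=i$, and by exactly one codomain summand for each $e$ with $e_1=j$. Hence $\pi(u)$ is the direct sum of the unitaries \eqref{eq:block}.
\end{proof}

The second homomorphism takes values in a group algebra. For $\lambda\in\Lambda$ let $\lambda_{k,i}\in\widehat{L^I}$ be the character $x\mapsto\lambda(x_{k,i})$. The map $\lambda\mapsto\lambda_{k,i}$ is injective, since $x\mapsto x_{k,i}$ is onto $K$. We may therefore form the multiple HNN extension $\Gamma$ of the discrete group $\widehat{L^I}$ with stable letters $r^k_e$, for $k\in I$ and $e\in P_k\times Q_k$, and relations
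\[
  (r^k_e)^{-1}\,\lambda_{k,e_0}\,r^k_e=\lambda_{k,e_1}^{-1}\qquad(\lambda\in\Lambda).
\]
The base group embeds in $\Gamma$ \cite{HNN}. Put $r^k_{\bar e}=(r^k_e)^{-1}$. Then $\lambda_{k,e_0}r^k_e\lambda_{k,e_1}=r^k_e$ for all $e\in E_k$. The $r^k_e$ are pairwise distinct, as one sees in the free quotient of $\Gamma$ obtained by killing the base group. Checking \eqref{eq:conj} and \eqref{eq:rel}, we obtain a surjective Hopf $*$-algebra morphism
\begin{equation}\label{eq:phi}
  \varphi:A\to\bC[\Gamma],\qquad \varphi(v^{k,\lambda})=\diag(\lambda_{k,i})_{i\in I},\qquad \varphi(u^k)=\diag(r^k_e)_{e\in E_k}.
\end{equation}
On $B$ it is the restriction map $\cO(M)\to\cO(L^I)=\bC[\widehat{L^I}]$.

\begin{proposition}\label{pr.nondeg}
The map $B\to A$ is injective. Each $u^k$ is irreducible, and all of its entries are non-zero.
\end{proposition}

\begin{proof}
The kernel of $B\to A$ is the vanishing ideal of a closed subgroup of $M$. That subgroup contains $\sigma$ by Lemma~\ref{le.model} and contains $L^I$ by \eqref{eq:phi}, so it is all of $M$.

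The entries of $u^k$ are non-zero by Lemma~\ref{le.model}. An element $T\in\End(u^k)$ commutes with $\varphi(u^k)$, so it is diagonal. Then $(T_{ee}-T_{ff})u^k_{ef}=0$ for all $e,f$, so $T$ is a scalar.
\end{proof}

We next determine which conjugations by elements of $L^I$ extend from $B$ to $A$ while fixing the $u^k$. Let $X\subseteq L^I$ be the subgroup of arrays $x$ such that, for every $k$, the row $i\mapsto x_{k,i}$ is constant on $P_k$ and constant on $Q_k$.

\begin{lemma}\label{le.extend}
Let $x\in L^I$. The automorphism $\Ad_x$ of $B$ extends to an automorphism $\beta_x$ of $G$ fixing every $u^k$ if and only if $x\in X$.
\end{lemma}

\begin{proof}
We have $\Ad_x(v^{k,\lambda}_{ij})=\lambda(x_{k,i}^{-1}x_{k,j})\,v^{k,\lambda}_{ij}$. Applying $\Ad_x$ to $B$ and fixing $u^k$ therefore multiplies the left side of \eqref{eq:rel} by
\[
  \lambda\bigl((x_{k,e_0}x_{k,e_1})^{-1}\,x_{k,f_0}x_{k,f_1}\bigr)
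\]
and leaves the right side unchanged. Since $u^k_{ef}\neq0$, the relations are preserved exactly when $x_{k,e_0}x_{k,e_1}$ is independent of $e\in E_k$ for every $k$. This is the condition $x\in X$. In that case the extension respects $\Delta$ on generators and has inverse $\beta_{x^{-1}}$.
\end{proof}

For $x\in X$, let $b_k$ be the value of the $k$-th row on $Q_k$, and let $b_k\theta_k$ be its value on $P_k$. The condition on the $i$-th column is
\[
  \Bigl(\prod_k b_k\Bigr)\,\theta_{i-n}\cdots\theta_{i-1}=1 .
\]
Comparing columns $i$ and $i+1$ gives $\theta_i=\theta_{i-n}$. As $n$ generates $I$, all the $\theta_k$ equal one element $\theta(x)\in K$. Thus $X$ is parametrized by the tuples $((b_k)_k,\theta)$ over $K$ satisfying
\begin{equation}\label{eq:X}
  \prod_k b_k=\theta^{-n}.
\end{equation}
An element $x\in X$ is central in $M$ exactly when its rows are constant, that is, when $\theta(x)=1$. So $\beta_x$ depends only on $\theta(x)$. Let $x(\theta)\in X$ be the element with $b_0=\theta^{-n}$ and $b_k=1$ for $k\neq0$, and write $\beta_\theta=\beta_{x(\theta)}$. This defines a continuous homomorphism
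\begin{equation}\label{eq:beta}
  \beta:K\to\Aut(G),\qquad\text{with }\ \beta_\theta|_B=\id\ \text{ only for }\ \theta=1 .
\end{equation}

To describe the inner automorphisms, let $\bD$ be the torus of families $d=(d^k_e)_{k\in I,\,e\in E_k}$ in $\bT$ with $d^k_{\bar e}=\overline{d^k_e}$. Its dimension is $Nn(n+1)$. Each $d\in\bD$ defines a classical point of $G$, equal to $\varepsilon$ on $B$ and sending $u^k$ to $\diag(d^k_e)_e$.

\begin{proposition}\label{pr.inner}
We have $\Inn(G)=\Ad(\bD)$. This is a torus of dimension $Nn(n+1)$, and it acts trivially on $B$.
\end{proposition}

\begin{proof}
Let $g\in G_\cl$. Its restriction to $B$ is evaluation at some $x\sigma^\gamma\in M$. By \eqref{eq:rel},
\[
  g(u^k_{ef})\ne0\quad\Longrightarrow\quad e=f+(\gamma,\gamma)\ \text{ and }\ x_{k,e_0}x_{k,e_1}=1 .
\]
Since $g(u^k)$ is unitary, translation by $\gamma$ is an automorphism of the graph $E_k$. The vertices of $P_k$ are those of degree $n+1$, so $\gamma=0$ by \eqref{eq:rigid}. Hence $g(u^k)$ is diagonal, and by \eqref{eq:conj} the diagonal entries form an element $d\in\bD$.

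We also have $x_{k,e_0}x_{k,e_1}=1$ for all $k$ and all $e\in E_k$. So $x\in X$, and its parameters satisfy $b_k^2\,\theta=1$ for every $k$. Multiplying these equations and using \eqref{eq:X} gives
\begin{equation}\label{eq:key}
  1=\theta^{-2n}\,\theta^{N}=\theta .
\end{equation}
Thus $x$ is central in $M$, so $\Ad_g$ is trivial on $B$ and $\Ad_g=\Ad_d$.

Finally, $\Ad_d=\id$ only if each family $(d^k_e)_e$ is constant, hence equal to $\pm1$. So $\Ad$ has finite kernel on $\bD$.
\end{proof}

\begin{remark}
The exponent $N-2n$ in \eqref{eq:key} is $|Q_k|-|P_k|$. The same imbalance dictates the weights $\kappa_e\ne1$ in Lemma~\ref{le.model}, and it is these weights that keep $G$ from being of Kac type.
\end{remark}

By \eqref{eq:beta} and Proposition~\ref{pr.inner}, $\beta_\theta$ is not inner for $\theta\ne1$. For non-trivial $K$ this already disproves \eqref{eq:iwa}. To compute the whole of $\Aut_\chi(G)$ we need one fact about the classical group $M$.

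\begin{lemma}\label{le.wreath}
Every class-preserving automorphism of $M$ is inner.
\end{lemma}

\begin{proof}
Characters separate conjugacy classes, so such an automorphism $\psi$ maps each element to a conjugate of itself. The conjugates of an element of $L^I$ are its cyclic shifts. Let $\iota:L\to L^I$ be the inclusion of the column $i=0$. For $l\neq1$, $\psi(\iota(l))$ is the shift of $\iota(l)$ by some $\gamma(l)\in I$. If $\gamma(l)\ne\gamma(l')$, then $\psi(\iota(ll'))$ has two non-trivial columns, which is impossible. So $\gamma(l)$ is constant. After composing with conjugation by a power of $\sigma$, we may assume that $\psi$ fixes $\iota(L)$ pointwise.

Now $\psi(\sigma)$ is conjugate to $\sigma$, so it equals $y\sigma y^{-1}$ for some $y\in L^I$. Then $\psi$ agrees with conjugation by $y$ on $\iota(L)$ and on $\sigma$, and these generate $M$.
\end{proof}

\begin{theorem}\label{th.counter}
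Let $K$ be a compact connected abelian group and let $n\ge1$. The compact quantum group $G$ of Definition~\ref{def.A} satisfies
\[
  \Aut^0(G)=\Aut_\chi(G)\cong\Inn(G)\times K,\qquad \Inn(G)\cong\bT^{\,n(n+1)(2n+1)} .
\]
It is Kac-multiplicity-free, and it is a CMQG whenever $K$ is a torus. On the coefficients of the generating representations $v^{k,\lambda}$ and $u^k$, the eigenvalues of $S^2$ are $1$ and $(1+1/n)^{\pm1}$.
\end{theorem}

\begin{proof}
Since $K$ is connected, $\beta(K)\subseteq\Aut^0(G)\subseteq\Aut_\chi(G)$. The groups $\beta(K)$ and $\Inn(G)$ commute, because both rescale the generators $v^{k,\lambda}_{ij}$ and $u^k_{ef}$. By \eqref{eq:beta} and Proposition~\ref{pr.inner}, the resulting continuous homomorphism
\begin{equation}\label{eq:prod}
  \Inn(G)\times K\to\Aut_\chi(G)
\end{equation}
is injective. We prove in two steps that it is surjective.

Let $\alpha\in\Aut_\chi(G)$. It restricts to a class-preserving automorphism of $B$, so $\alpha|_B=\Ad_m$ for some $m\in M$ by Lemma~\ref{le.wreath}. In particular $\alpha$ fixes every $p_\gamma$.

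\medskip
{\bf (1): Up to an inner automorphism, $\alpha$ fixes every $u^k$.} Fix $k$, put $u=u^k$, and write $\alpha(u)=w^*uw$ with $w$ unitary. Let $\omega=\exp(2\pi i/N)$ and $\zeta=\sum_\gamma\omega^\gamma p_\gamma$, and for $s=0,1$ let $R_s=\diag(\omega^{e_s})_{e\in E_k}$. Relation \eqref{eq:supp} gives
\[
  (1\otimes\zeta)\,u=R_0uR_0^*,\qquad u\,(1\otimes\zeta)=R_1uR_1^* .
\]
Applying $\alpha$, which fixes $\zeta$, we get $w^*R_suR_s^*w=R_sw^*uwR_s^*$. Hence $R_s^*wR_sw^*\in\End(u)=\bC$, so $R_s$ is unitarily conjugate to $c_sR_s$ for the scalar $c_s=R_s^*wR_sw^*$. The eigenvalue $\omega^j$ of $R_s$ has multiplicity $n+1$ for $j\in P_k$ and multiplicity $n$ for $j\in Q_k$. By \eqref{eq:rigid} this forces $c_s=1$.

Thus $w$ commutes with $R_0$ and $R_1$. Their joint eigenspaces are the coordinate lines, so $w=\diag(w_e)$ and $\alpha(u_{ef})=\overline{w_e}w_f\,u_{ef}$. Applying $\alpha$ to \eqref{eq:conj} shows that $w_ew_{\bar e}$ is independent of $e$. After rescaling $w$ we may assume $w_ew_{\bar e}=1$. Doing this for every $k$ produces $d\in\bD$ such that $\Ad_d^{-1}\alpha$ fixes all the $u^k$ and still restricts to $\Ad_m$ on $B$.

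\medskip
{\bf (2): If $\alpha$ fixes every $u^k$, then $\alpha\in\beta(K)$.} If $K$ is trivial then $M$ is abelian and $\alpha=\id$. Otherwise write $m=x\sigma^\gamma$ and pick $\theta\ne1$ in $K$. The automorphism $\alpha\beta_\theta\alpha^{-1}$ fixes every $u^k$, and on $B$ it is $\Ad_{x'}$ with $x'=\sigma^\gamma x(\theta)\sigma^{-\gamma}$. By Lemma~\ref{le.extend}, $x'\in X$. The $k$-th row of $x'$ takes one value on $P_k+\gamma$ and a different value on $Q_k+\gamma$, and it is constant on both $P_k$ and $Q_k$. Comparing cardinalities gives $P_k+\gamma=P_k$, so $\gamma=0$. A second application of Lemma~\ref{le.extend} shows that $x\in X$ and $\alpha=\beta_x$.

\medskip
So \eqref{eq:prod} is a continuous bijective homomorphism of compact groups, hence an isomorphism. Its domain is connected, and therefore $\Aut_\chi(G)=\Aut^0(G)$.

For the remaining assertions, note that $A$ is generated by the one-dimensional representation $\zeta$, the $v^{k,\lambda}$ with $\lambda\ne1$, and the $u^k$. By \eqref{eq:phi}, each of these is multiplicity-free on the quantum subgroup $\widehat\Gamma$, which is of Kac type. If $K$ is a torus then $M$ is a Lie group, so $B$ and $A$ are finitely generated. Finally, $S^2$ is the identity on $B$, while $S(u^k_{ef})=(u^k_{fe})^*=\kappa_e\kappa_f^{-1}u^k_{\bar f\bar e}$ gives $S^2(u^k_{ef})=\kappa_e^2\kappa_f^{-2}u^k_{ef}$.
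\end{proof}

Combining the theorem with Corollary~\ref{cor.abelian} and Theorem~\ref{th.cp}, we reach the following classification.

\begin{corollary}
As $G$ ranges over the Kac-multiplicity-free compact quantum groups, the groups $\Aut^0(G)/\Inn^0(G)$ are exactly the compact connected abelian groups. As $G$ ranges over the CMQGs among them, they are exactly the tori. \qed
\end{corollary}

\end{document}
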